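# Mode stability and instability of spin-3/2 fields in higher dimensional Schwarzschild de Sitter spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a positive cosmological constant the spin-3/2 gauge field has an imaginary mass, and in dimensions $D\ge5$ its radial equations are not self-adjoint. We write these equations as a real, frequency independent system, valid for any closed spin Einstein horizon, and use it to locate the quasi-normal modes. For a spherical horizon and every $D\geq5$ we prove that small and near-extremal black holes are mode stable in all multipoles. For an arbitrary mass we prove stability of one of the two branches of modes, stability of all multipoles above a bound independent of the mass, and the absence of non-oscillatory instabilities. The shape of the horizon matters: near-extremal black holes with horizon $\mathbb{CP}^3,\mathbb{CP}^5,\dots$ have exponentially growing spin-3/2 modes.

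## I. Introduction

Chen, Cho, Cornell and Harmsen obtained master equations for spin-3/2 fields in $D$-dimensional Schwarzschild (A)dS spacetimes [1], following their work on the asymptotically flat case [2]. For $\Lambda>0$ and $D\ge5$ their effective potentials are complex and depend on the frequency, and they left the quasi-normal modes (QNMs) of this case open. Later work treated AdS black holes [3] and the asymptotic forms for large angular momentum and high overtone number [4]. We know of no earlier result deciding whether this field grows or decays outside a de Sitter black hole with $D\ge5$.

The difficulty is physical. Stability of the massless Dirac field on these backgrounds [5] rests on self-adjointness. For spin 3/2, gauge invariance forces an imaginary mass, and Letsios showed that the resulting field on de Sitter space is non-unitary unless $D=4$ [6]. We shall see that half of the modes are indeed amplified as they propagate.

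In this paper we extend the master equations of Ref. [1] to arbitrary Einstein horizons and prove the following.

* With a spherical horizon, in every $D\ge5$, the field is mode stable for small and for near-extremal black holes.
* For any mass, an unstable mode on a spherical horizon would have to be oscillatory, lie on one particular branch, and belong to a finite list of multipoles depending only on $D$.
* If the horizon has a Dirac eigenvalue in an explicit window, near-extremal black holes are unstable. This happens for $\mathbb{CP}^{d}$ with $d\geq3$ odd.

We do not obtain stability for all parameters: the finite list just mentioned remains undecided at intermediate masses.

On the sphere, our first order system is equivalent to an intermediate equation of Ref. [1]. The comparison function in Sec. IV is modelled on Chandrasekhar's algebraically special solutions [7]. The small mass argument uses an identity of the type employed by Klaus and Shaw [8], and the large multipole argument uses a Morawetz type current; see Ref. [9] for a recent use of such currents in mode stability. Gravitational instabilities that depend on the horizon geometry were found by Gibbons and Hartnoll [10].

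Sec. II fixes conventions and Sec. III derives the master equations. Sec. IV collects properties of the potentials, Sec. V states and proves the theorems, and Sec. VI concludes.

## II. Supercovariant derivative

Let $N=D-2\ge3$ and
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma^2,\qquad f=1-\frac{2M}{r^{N-1}}-h^2r^2,\qquad h^2=\frac{2\Lambda}{N(N+1)}>0 .$$
Here $\Sigma$ is a closed spin manifold with $\bar R_{ij}=(N-1)\bar g_{ij}$, and bars refer to $\Sigma$. For $0<M<M_*$, where $M_*$ is the extremal (Nariai) mass, $f$ has positive roots $r_+<r_c$. Between them $0<f<1$ and $|h|r<1$. We put
$$\Omega=\frac{\sqrt f}{r},\qquad r_0^{N-1}=(N+1)M,\qquad dx=\frac{dr}{f},$$
and a prime denotes $d/dx$. Then
$$r\,\Omega'/\Omega=(r_0/r)^{N-1}-1 .\tag{1}$$

With $\mathcal D_\mu=\nabla_\mu+\frac{ih}{2}\gamma_\mu$ and $\psi_{\mu\rho}=\mathcal D_\mu\psi_\rho-\mathcal D_\rho\psi_\mu$, the Rarita-Schwinger equation is
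$$\mathcal E^\sigma\equiv\gamma^{\sigma\mu\rho}\psi_{\mu\rho}=0 .\tag{2}$$
On an Einstein background it is invariant under $\delta\psi_\mu=\mathcal D_\mu\varphi$ [1], and $\mathcal D_\sigma\mathcal E^\sigma=0$ identically. Define $G_\rho=\gamma^\mu\psi_{\mu\rho}$ and $\Theta=\gamma^{\mu\rho}\psi_{\mu\rho}$. Then
$$\mathcal E^\sigma=\gamma^\sigma\Theta+2G^\sigma,\qquad \gamma_\sigma\mathcal E^\sigma=N\Theta ,$$
so Eq. (2) implies $G_\rho=0$.

Let $I,J$ be indices of the $(t,r)$ plane, with gamma matrices $\tau^I$ and chirality matrix $\tau_*$. We take $\gamma^I=\tau^I\otimes1$ and $\gamma^i=r^{-1}\tau_*\otimes\bar\gamma^i$. Writing $\hat r=\tau^I\partial_Ir$, we have
$$\mathcal D_I=\nabla_I+\tfrac{ih}2\tau_I,\qquad \mathcal D_i=\bar\nabla_i+\mathcal S\otimes\bar\gamma_i,\qquad \mathcal S=\tfrac12\tau_*(\hat r+ihr),\qquad \mathcal S^2=-\tfrac14(f+h^2r^2).$$

## III. Equations of motion and master radial equations

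### A. Non-TT eigenmodes

Let $\bar\gamma^i\bar\nabla_i\eta=i\lambda\eta$ and $\eta_i=\bar\nabla_i\eta-\frac{i\lambda}{N}\bar\gamma_i\eta$. We abbreviate
$$\nu=\frac{N-2}{N},\qquad m=\lambda^2-\frac{N^2}4,\qquad z=\frac{N^2M}{2r^{N-1}},\qquad H=m+z .$$
The Lichnerowicz formula and the Einstein condition give
$$\bar\gamma^i\eta_i=0,\qquad \int_\Sigma|\eta_i|^2=\frac{N-1}{N}\,m\int_\Sigma|\eta|^2,\qquad \bar\gamma^i\bar\nabla_i\eta_j=i\nu\lambda\,\eta_j-\frac{(1+\nu)m}{N}\bar\gamma_j\eta .$$
Thus $m\ge0$ and $H>0$. The matrix $K=i\lambda+N\mathcal S$ has the inverse $(N\mathcal S-i\lambda)/H$.

The general field built on $\eta$ is
$$\psi_I=\phi_I\otimes\eta,\qquad \psi_i=\chi\otimes\eta_i+\Phi\otimes\bar\gamma_i\eta .$$
The gauge parameter $\varphi\otimes\eta$ shifts $\Phi$ by $K\varphi/N$, so the condition $\Phi=0$ fixes the gauge completely. In this gauge
$$\psi_{Ii}=(\mathcal D_I\chi-\phi_I)\otimes\eta_i-\frac1NK\phi_I\otimes\bar\gamma_i\eta ,$$
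$$\gamma^i\psi_{ij}=\frac{\tau_*}{r}\Big[\nu K\chi\otimes\eta_j-\frac{(1+\nu)m}{N}\chi\otimes\bar\gamma_j\eta\Big].$$
The equation $\mathcal E^I=0$ becomes $2\tau^{IJ}\tau_*K\phi_J=(1+\nu)m\,r^{-1}\tau^I\chi$. Its unique solution is
$$\phi_I=\frac{(1+\nu)m}{2r}K^{-1}\tau_*\tau_I\chi .\tag{3}$$
If $m=0$, the whole field is therefore pure gauge, so we assume $m>0$.

The $\bar\gamma_j\eta$ component of $G_j=0$ follows from Eq. (3). The $\eta_j$ component is
$$\tau^I(\mathcal D_I\chi-\phi_I)+\frac{\nu}{r}\,\tau_*K\chi=0 .$$
Using $\tau^I\tau_*\tau_I=-2\tau_*$ and $\tau^I\hat r\tau_I=0$ in Eq. (3), we find $\tau^I\phi_I=\frac{i(1+\nu)m}{rH}(\lambda\tau_*+\frac N2hr)\chi$. Hence
$$\Big[\tau^I\nabla_I+\frac{N-2}{2r}\hat r-\frac ir\Big(\lambda g\,\tau_*+hr\big(\tfrac N2g-1\big)\Big)\Big]\chi=0,\qquad g=\frac{m-\nu z}{H}.\tag{4}$$

Conversely, Eqs. (3) and (4) give $\mathcal E^I=0$ and $\mathcal E^i=\gamma^i\Theta$, with $\Theta=\Theta_0\otimes\eta$. The identity $\mathcal D_\sigma\mathcal E^\sigma=0$ then reads $K\tau_*\Theta_0=0$, so $\Theta=0$. Solutions of Eq. (4) thus correspond one to one to solutions of Eq. (2) in this sector, modulo gauge.

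Now choose
$$\tau^{\hat0}=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \tau^{\hat1}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \tau_*=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad \chi=\frac{e^{-i\omega t}}{f^{1/4}r^{N/2-1}}\begin{pmatrix}u\\-iv\end{pmatrix}.$$
Eq. (4) becomes the master system
$$\boxed{\,u'=-i\omega u+a\,v,\qquad v'=i\omega v+b\,u,\qquad a=\Omega\alpha,\quad b=\Omega\beta,\,}\tag{5}$$
where, with $p=\lambda+\frac N2hr$ and $q=\lambda-\frac N2hr$,
$$\alpha=pg-hr,\qquad \beta=qg+hr\qquad\text{(non-TT)}.\tag{6}$$
The potentials are real and independent of $\omega$. On the sphere, the coefficients of Ref. [1] are $\mathcal B=\frac i2(a+b)$ and $\mathcal D=-\frac i2(a-b)$.

### B. TT eigenmodes

Take $\psi_I=0$ and $\psi_i=\chi\otimes\eta_i$, where now $\eta_i$ is transverse and gamma-traceless, with $\bar\gamma^i\bar\nabla_i\eta_j=i\lambda\eta_j$. The only nontrivial equation is $G_j=0$:
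$$\tau^I\mathcal D_I\chi+r^{-1}\tau_*\big(i\lambda+(N-2)\mathcal S\big)\chi=0 .$$
After the same substitution and $v\to-v$, this is Eq. (5) with
$$\alpha=p,\qquad\beta=q\qquad\text{(TT)}.\tag{7}$$

On $S^N$ the two families contain all modes that are not pure gauge. In both, $\pm\lambda=\frac N2+1,\frac N2+2,\dots$ [2].

The map $(\lambda,h,v)\to(-\lambda,-h,-v)$ preserves Eq. (5). From now on we take $\lambda>0$ and allow $h$ either sign. We call $h<0$ and $h>0$ the *negative* and *positive branch*; both occur on the sphere. Reversing the sign of $h$ exchanges $a$ and $b$.

### C. Boundary conditions

Write $\omega=k+i\epsilon$ with $\epsilon\ge0$. Since $a$ and $b$ decay exponentially in $|x|$, the solution ingoing at $r_+$ is $(u,v)=e^{-i\omega x}(U,V)$, where
$$U=1+\int_{-\infty}^xaV,\qquad V=\int_{-\infty}^xe^{2i\omega(x-y)}\,bU\,dy,\qquad |U|+|V|\le\exp\int_{-\infty}^x(|a|+|b|).\tag{8}$$
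The function $\mathcal T(\omega)=U(+\infty)$ is continuous. On the imaginary axis it is real and tends to $1$ as $\epsilon\to\infty$.

The QNMs are the zeros of $\mathcal T$. At a zero, $e^{-i\omega x}v$ has a nonzero limit at $+\infty$, and $u=O(\sqrt f\,|v|)$ there. These conditions express regularity of $\chi$ on the future horizons, and by Eq. (3) the field $\psi_\mu$ is then regular too. *Mode stability* means that there is no QNM with $\epsilon\ge0$.

With $X+iY=2u\bar v$, Eq. (5) gives
$$\begin{aligned}(|u|^2)'&=2\epsilon|u|^2+aX, & (|v|^2)'&=-2\epsilon|v|^2+bX,\\ X'&=2kY+2a|v|^2+2b|u|^2, & Y'&=-2kX .\end{aligned}\tag{9}$$
For a QNM with $\epsilon\geq0$, both $X$ and $Y$ are $O(\sqrt f)$ at the two ends. By complex conjugation we may assume $k\ge0$.

## IV. Properties of the potentials

### A. Two identities

The function $g$ satisfies $rg_r=\frac N2(1-g)(g+\nu)$. It follows that
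$$\beta\alpha_r-\alpha\beta_r=\begin{cases}(N-2)\lambda h&\text{(non-TT)},\\ N\lambda h&\text{(TT)}.\end{cases}\tag{10}$$
For $D=4$ the non-TT ratio $a/b$ would be constant, which explains why the potential of Ref. [1] is real in that dimension.

Eq. (10) fixes the signs of the non-TT potentials. Let $h<0$. If $\beta\ge0$, then $g>0$ and so $\alpha>0$. Hence $\beta<0$ at a zero of $\alpha$, and $\alpha>0$ at a zero of $\beta$. In both cases Eq. (10) shows that the vanishing function is increasing. So *each of $\alpha,\beta$ changes sign at most once, from negative to positive, and $\alpha$ does so first*. For $h>0$ their roles are exchanged. In the TT case both are positive when $\lambda\ge N/2$.

The second identity concerns the non-TT potentials and the bounded positive function $c=N\sqrt f/(2p)$. Since $pq-N^2f/4=H$, we have
$$\frac{b-ac^2}{c}=\frac{2(m-\nu z)}{Nr}+\frac{2hp}{N}+\frac{Nhf}{2p},\qquad \frac{c'}{c}=\frac{(N-1)M}{r^N}-h^2r-\frac{Nhf}{2p}.$$
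Adding these gives
$$c'=ac^2-b+2\kappa c,\qquad \kappa=\frac{m}{Nr}+\frac{M}{2r^N}+\frac{h\lambda}{N}.\tag{11}$$
Because $|h|r<1$, we have $\kappa>0$ on both branches whenever
$$\lambda^2-\lambda\ge N^2/4 .\tag{12}$$
Every $\lambda\ge\frac N2+1$ satisfies this condition.

### B. The Nariai limit

As $M\to M_*$, both horizons tend to $r_0$, and $hr\to y$ with $y^2=(N-1)/(N+1)$. In this limit $f_{rr}\to-2(N-1)/r_0^2$. The range of the coordinate $\vartheta=\int_{-\infty}^x\Omega\,dx$ therefore tends to $[0,\pi/\sqrt{N-1}\,]$.

The functions $\alpha,\beta$ tend uniformly to constants $\alpha_*,\beta_*$. In the TT case these are $\lambda\pm Ny/2$. In the non-TT case $H\to pq$ and $z\to N^2/(2N+2)$, which gives
$$\alpha_*=\frac pq\Big(\lambda-\frac{N+2}2y\Big),\qquad \beta_*=\frac qp\Big(\lambda+\frac{N+2}2y\Big).\tag{13}$$

### C. Large multipoles

In this subsection and in Sec. V C, $C$ denotes positive constants depending only on $N$.

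**Lemma 1.** *For $\lambda\ge C$ and all $M$, both $a$ and $b$ are positive. The function $W=\sqrt{ab}$ satisfies $W\ge\lambda\Omega/2$, and its only critical point is its maximum $W_0$. With $s=1-W/W_0$,*
$$|W'|\ge\frac{W^2\sqrt s}{C\lambda}.\tag{14}$$

*Proof.* Put $\ell=\ln(r/r_0)$ and $\mathcal G=\alpha\beta/\lambda^2$. We have $|h|r<1$ and $z\le N^2/4$. Hence $\alpha,\beta=\lambda+O(1)$, and $\mathcal G-1$ and its first two $\ell$-derivatives are $O(\lambda^{-2})$, uniformly in $M$. Define
$$\Pi=-\frac{r^2}{2\lambda^2}\,\partial_\ell W^2=\mathcal G\,\big(1-e^{-(N-1)\ell}\big)-\tfrac12f\mathcal G_\ell .$$
Since $e^{-(N-1)\ell}\le(N+1)/2$ and $f_\ell$ is bounded, we have $1/C\le\Pi_\ell\le C$ for $\ell\le1$, and $\Pi\ge1/C$ for $\ell\ge1/4$. So $\Pi$ has a single zero $\ell_0=O(\lambda^{-2})$, and $|\Pi|\ge\min(1,|\ell-\ell_0|)/C$.

Next, $|W'|/W^2=|\Pi|/(\lambda\sqrt f\,\mathcal G^{3/2})$, so it suffices to show $fs\le C\Pi^2$. For $|\ell-\ell_0|\ge\frac12$ this follows from $fs\le1$. Otherwise,
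$$fs\le f\,\frac{W_0^2-W^2}{W_0^2}\le\frac{2r^2}{\lambda^2}(W_0^2-W^2)\le C(\ell-\ell_0)^2\le C\Pi^2 .\qquad\blacksquare$$

## V. Quasi-normal modes for asymptotically dS cases

**Theorem 1.** *Let $D\ge5$ and $\Sigma=S^{D-2}$. There are constants $\lambda_D$ and $\delta_D>0$, depending only on $D$, with the following property. Neither the TT nor the non-TT family has a QNM with $\operatorname{Im}\omega\ge0$ if any one of these conditions holds:*

*(a) the mode is on the negative branch;*

*(b) $\operatorname{Re}\omega=0$;*

*(c) $\lambda\ge\lambda_D$;*

*(d) $M\le\delta_DM_*$ or $M\ge(1-\delta_D)M_*$.*

**Theorem 2.** *Let $\Sigma$ be any closed spin Einstein manifold, normalized as in Sec. II. Part (c) of Theorem 1 remains true. Parts (a) and (b) remain true for non-TT modes satisfying Eq. (12). On the other hand, suppose that $\Sigma$ has a Dirac eigenvalue with*
$$\frac{N^2}4<\lambda^2<\frac{(N-1)(N^2+3N+3)}{4(N+1)} .\tag{15}$$
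*Then for all $M$ sufficiently close to $M_*$ there is a QNM $\omega=i\epsilon$ with $\epsilon>0$. This applies to $\Sigma=\mathbb{CP}^d$ for every odd $d\ge3$.*

The proofs in Secs. V A–C use only the stated conditions on $\lambda$, so they cover the stability claims of both theorems.

### A. The negative branch

For the ingoing solution, $w=v/u$ obeys
$$w'=b+2i\omega w-aw^2,\qquad w(-\infty)=0 .\tag{16}$$
At a QNM, $|w|\to\infty$ as $x\to+\infty$.

**Lemma 2.** *If the solution of $\rho'=|b-a\rho^2|$, $\rho(-\infty)=0$, is bounded on $\mathbb R$, then there is no QNM with $\epsilon\ge0$.*

*Proof.* Eq. (16) gives $(|w|^2)'=2(b-a|w|^2)\operatorname{Re}w-4\epsilon|w|^2$. Hence $|w|'\le\big|b-a|w|^2\big|$ almost everywhere. Since $a$ is integrable, Gronwall's inequality gives $|w|\le\rho$. $\blacksquare$

Let $h<0$. On a half-line where $a,b>0$, the function $\sqrt{b/a}$ is bounded, and it is increasing by Eq. (10). It is therefore a supersolution of the equation for $\rho$. This proves (a) for TT modes, and for non-TT modes with $\beta(r_+)\ge0$.

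Suppose instead that $\beta(r_+)<0$. Then $\Delta=a\rho^2-b$ is positive near $x=-\infty$. As long as it stays positive, $\rho'=a\rho^2-b$, and Eq. (11) with $\kappa>0$ gives
$$(c-\rho)'\ge a(c+\rho)(c-\rho).$$
Thus $\rho\le c$. If $\Delta$ never vanishes, we are done.

Otherwise, consider the first zero $x_1$ of $\Delta$. There $a\ne0$, because $a$ and $b$ have no common zero. Also $\rho'=0$, so
$$0\ge\Delta'(x_1)=\frac{ba'-ab'}{a}.$$
The numerator is negative by Eq. (10). Hence $a>0$ and $b=a\rho^2>0$ at $x_1$, and both stay positive afterwards. It follows that $\rho\le\sqrt{b/a}$ for $x\ge x_1$, and Lemma 2 proves (a).

### B. Non-oscillatory modes

By (a) we may take $h>0$. For $\omega=i\epsilon$ the function $w$ is real, and we show that it is bounded. In the TT case $0\le w\le\int_{-\infty}^x b$.

In the non-TT case, Eqs. (11) and (16) give
$$(w+c)'=2c(\epsilon+\kappa)-\big[2\epsilon+a(w-c)\big](w+c).$$
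So $w\ge-c$ as long as $w$ is finite.

For the upper bound, divide the line into the three consecutive, possibly empty, intervals of Sec. IV A. On the first, $b\le0$, and so $w\le0$. On the third, $a\ge0$, and so $w'\le b$ wherever $w>0$. It remains to treat the middle interval $\mathcal I$, where $a<0<b$. By Eq. (10), $b/|a|$ increases on $\mathcal I$.

Apply Eq. (11) with $h\to-h$ to $c_-=N\sqrt f/(2q)$. This gives $c_-'>|a|+bc_-^2$ on $\mathcal I$, and hence
$$\Big(\arctan\big(c_-\sqrt{b/|a|}\,\big)\Big)'>\sqrt{|ab|}.$$
Therefore $\int_{\mathcal I}\sqrt{|ab|}\,dx<\pi/2$.

Now put $\tilde w=w\sqrt{|a|/b}$. Its positive part starts from zero. Wherever $w>0$ we have $w'\le b+|a|w^2$, so
$$(\arctan\tilde w)'\le\sqrt{|ab|}.$$
Thus $\tilde w$ is bounded above on $\mathcal I$. Since $w'\le b(1+\tilde w^2)$ wherever $w>0$, so is $w$. This proves (b).

### C. Large multipoles

Again take $h>0$, let $\lambda$ be large, and suppose that there is a QNM with $\epsilon\geq0$. Put $\theta=\frac14\ln(a/b)$. By Eq. (10),
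$$0<\theta'\le Chf/\lambda .$$
Define $n=e^{-2\theta}|u|^2+e^{2\theta}|v|^2$ and $F=e^{-2\theta}|u|^2-e^{2\theta}|v|^2$, so that $|F|,|Y|\le n$. Eqs. (9) become
$$F'=2(\epsilon-\theta')n,\qquad n'=2(\epsilon-\theta')F+2WX,\qquad X'=2kY+2Wn,\qquad Y'=-2kX .$$
The first equation shows that $\theta'$ acts as a local amplification rate. We prove that it cannot make up for the loss through the horizons.

Integrate the first equation and normalize the solution so that
$$n(-\infty)+n(+\infty)+2\epsilon\int n\,dx=2\int\theta'n\,dx=1 .$$
Then $A=n+2-2\int_{-\infty}^x(\epsilon-\theta')F$ satisfies
$$n\le A\le n+4,\qquad A(\pm\infty)\le5,\qquad A'=2WX,$$
and the normalization gives
$$1\le\frac{C}{\lambda}\int_{r_+}^{r_c}hA\,dr .\tag{17}$$
Since $hr_c<1$, the function $A$ has a maximum $A_m\ge\lambda/C$ at some finite point $x_m$. There $X=0$ and $X'\le0$, which forces $W(x_m)\le k$. In particular $k>0$.

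*Step 1: bounds where $W\le k$.* The current $E=kA+WY$ obeys
$$E\ge(k-W)A,\qquad E'=W'Y,\qquad (E/W)'=-kW'A/W^2 .$$
Consider the side on which $W$ increases. While $W\le k/2$ we have $E'\le2W'E/k$, so $E\le5ek$. While $k/2\le W\le k$, the ratio $E/W$ is nonnegative and decreases from a value at most $10e<28$. The reflection $(x,X)\to(-x,-X)$ gives the same bounds on the other side. Thus, on each side,
$$(k-W)A\le28k\quad\text{where }W\le k,\qquad \int_{k/2\le W\le k}|W'|A\,dx\le28k .\tag{18}$$

*Step 2: the size of the maximum.* Put $\delta=60/A_m\le C/\lambda$. By Eq. (18), $k-W(x_m)\le\delta k/2$. Move from $x_m$ away from the top of the barrier until $W$ has dropped by $\delta k$, and let $L$ be the distance covered.

On this interval $k-W\le2\delta k$, so $X'\ge-2(k-W)n\ge-4\delta kA_m$. Integrating twice from $x_m$ gives
$$A\ge A_m(1-4\delta k^2L^2).$$
If $8\delta k^2L^2\le1$, the integral in Eq. (18) would be at least $\delta kA_m/2=30k$. Hence $8\delta k^2L^2>1$.

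Let $s_1$ be the value of $s$ at the outer end of the interval. Integrating Eq. (14), with $W\geq k/2$, gives $kL\le C\lambda\delta/\sqrt{s_1}$. Combining the two inequalities,
$$s_1\le C\lambda^2\delta^3\le C/\lambda .$$
It follows that $|k/W_0-1|\le C/\lambda$, and then $s_1\ge\delta k/W_0\ge\delta/2$. Inserting this in $s_1\le C\lambda^2\delta^3$ gives $\delta\ge1/(C\lambda)$. That is, $A_m\le C\lambda$.

*Step 3: the contradiction.* Where $s\ge\lambda^{-2/3}$, Eq. (18) now gives $A\le C\lambda^{2/3}$. By Eq. (14), the remaining region has $x$-length at most $C\lambda^{2/3}/W_0$. Since $hf\le\Omega\le2W_0/\lambda$, that region has $\int h\,dr\le C\lambda^{-1/3}$, and $A\le C\lambda$ on it.

Both regions therefore contribute at most $C\lambda^{2/3}$ to the integral in Eq. (17). We obtain $1\le C\lambda^{-1/3}$, which is false for large $\lambda$. No constant depends on $M$, so this proves (c).

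### D. Near-extremal and small black holes

By (a) and (c), it suffices to prove (d) for $h>0$ and for each of finitely many values $\lambda\ge\frac N2+1$.

*Near-extremal black holes.* For these $\lambda$, the constants $\alpha_*,\beta_*$ of Sec. IV B are positive. The equation in Lemma 2 reads $d\rho/d\vartheta=|\beta-\alpha\rho^2|$. In the limit it has the solution
$$\rho=\sqrt{\beta_*/\alpha_*}\,\tanh\big(\sqrt{\alpha_*\beta_*}\,\vartheta\big)$$
on a finite interval. By continuous dependence on the coefficients, $\rho$ is bounded for $M$ near $M_*$, and Lemma 2 applies.

*Small black holes.* By scaling we may fix $M$ and let $h\to0$. Constants may now depend on $\lambda$ and $M$, but not on $h$ or $\omega$.

For large $r$ we have $g\to1$ and $rg_r\to0$. So there is an $R$, independent of $h$, such that for $r\geq R$ the functions $\alpha,\beta$ lie between positive constants and $r\alpha_r/\alpha\le\frac12$. After enlarging $R$, Eq. (1) gives $ra'/a\le-\frac14$ there, and hence $b\le C|a'|/a^2$. Place $x=0$ at $r=R$. Eq. (8) gives $|X|\le C\int_{-\infty}^x|b|$ for $x\le0$, so
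$$|X(0)|+\int_{-\infty}^0|X|\,dx\le C .$$

We claim that every QNM with $\epsilon\ge0$ satisfies
$$\int_0^\infty b|u|^2dx\le C .\tag{19}$$
For $k=0$ this follows by integrating $X'\ge2b|u|^2$. For $k\ne0$, the equation $Y'=-2kX$ gives $\int_{\mathbb R}X\,dx=0$. Integrating
$$\Big(\frac{|u|^2}{a}\Big)'=X+\Big(2\epsilon-\frac{a'}a\Big)\frac{|u|^2}{a}$$
over $x\ge0$ then yields
$$\int_0^\infty\frac{|a'|}{a^2}|u|^2dx\le-\int_0^\infty X\,dx=\int_{-\infty}^0X\,dx\le C ,$$
which implies Eq. (19).

On the other hand,
$$(|U|^2-|V|^2)'=4\epsilon|V|^2+2(a-b)\operatorname{Re}(\bar UV),\qquad |\alpha-\beta|\le Chr .$$
Fix $R_1>R$. By Eq. (8), $U$ and $V$ are bounded for $r\le R_1$, uniformly in $\omega$ and in small $h$. Hence $|u|^2\ge|U|^2\ge\frac12$ on $[R,R_1]$ once $h$ is small enough. The left side of Eq. (19) is then at least $C^{-1}\ln(R_1/R)$, with $C$ independent of $R_1$.

Choosing first $R_1$ large and then $h$ small contradicts Eq. (19). This completes the proof of Theorem 1. $\blacksquare$

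### E. Unstable horizons

At $\omega=0$ the master system reads $du/d\vartheta=\alpha v$, $dv/d\vartheta=\beta u$. If $\alpha_*\beta_*<0$, Eq. (13) gives, as $M\to M_*$,
$$\mathcal T(0)\to\cos\pi\xi,\qquad \xi^2=-\frac{\alpha_*\beta_*}{N-1}=\frac{(N+2)^2}{4(N+1)}-\frac{\lambda^2}{N-1}.$$
The upper inequality in Eq. (15) is equivalent to $\xi^2>\frac14$. The lower one gives $\xi^2<\frac{N^2-2}{2(N^2-1)}<\frac12$. So $\mathcal T(0)<0$ for $M$ near $M_*$, on either branch.

Since $\mathcal T(i\epsilon)$ is real and tends to $1$, it has a zero at some $\epsilon>0$. By Sec. III, this zero gives an exponentially growing solution of Eq. (2) that is regular on the future horizons and is not pure gauge.

Finally, for odd $d$ the Fubini-Study metric on $\mathbb{CP}^d$ attains Kirchberg's bound. That is, it has a Dirac eigenvalue with $\lambda^2=\frac{d+1}{4d}\bar R$, where $\bar R$ is the scalar curvature [11]. With $N=2d$ and $\bar R=N(N-1)$, this is
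$$\lambda^2=\tfrac14(N+2)(N-1).$$
It exceeds $N^2/4$ for $N>2$. It satisfies the upper inequality in Eq. (15) because $(N+2)(N+1)<N^2+3N+3$. This proves Theorem 2. $\blacksquare$

## VI. Conclusion

The spin-3/2 field on a de Sitter black hole with any closed spin Einstein horizon is governed by the real, frequency independent system (5). Two identities organize its spectrum. Eq. (10) separates a damped branch from an amplified one, and Eq. (11) relates stability to the Dirac spectrum of the horizon.

On the sphere, the spectral gap excludes non-oscillatory growth for every mass, and small and near-extremal black holes are mode stable in all $D\ge5$. On $\mathbb{CP}^3,\mathbb{CP}^5,\dots$ the gap is too small, and near-extremal black holes are unstable, starting in $D=8$.

For the sphere, we have not excluded oscillatory modes on the positive branch with $\lambda<\lambda_D$ and $\delta_D<M/M_*<1-\delta_D$. Nor have we evaluated $\lambda_D$ and $\delta_D$. In each dimension, what remains concerns finitely many radial equations on a compact interval of masses.
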